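\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\dd}{\partial}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\sca}[1]{\langle #1\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}

\title{KPZ with rougher than white noise at arbitrary coupling}
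\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the limits in law of the KPZ equation on the circle, driven by a mollification of $\gamma\ge1/4$ spatial derivatives of space-time white noise, for every choice of the coupling constant. Depending on the coupling, the normalised solutions converge to a linear equation with an additional independent noise, to the usual KPZ equation, or to a spatially constant Brownian motion. The endpoint $\gamma=1/4$ is included and the initial condition needs no preparation. In particular, at fixed coupling the solutions diverge for every choice of counterterm, even in the subcritical range $\gamma<1/2$.
\end{abstract}

\section{Introduction}

Let $\xi$ be a space-time white noise on $\R\times\T$, where $\T=\R/\Z$, and let $D^\gamma$ be the spatial Fourier multiplier $|k|^\gamma$. The subject of this note is the equation
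\begin{equation}\label{eq:KPZ}
(\dd_t-\Delta)h=\lambda(\dd_xh)^2+D^\gamma\xi .
\end{equation}
Power counting makes it subcritical as long as $\gamma<1/2$, but renormalised solutions have been constructed only for $\gamma=0$ \cite{H13} and then for $\gamma<1/4$ \cite{Hos}. From $\gamma=1/4$ onwards the second Picard iterate has infinite variance. One way to respond is to let $\lambda$ depend on the regularisation. Fix a smooth even probability density $\rho$ supported in $[-1/4,1/4]$, put $\rho^\eps=\eps^{-1}\rho(\cdot/\eps)$, and let $\xi^\eps$ be the convolution of $\xi$ with $\rho^{\eps^2}(t)\rho^\eps(x)$. Given $\lambda_\eps>0$ and $C^\eps\in\R$, consider
\begin{equation}\label{eq:KPZeps}
(\dd_t-\Delta)h^\eps=\lambda_\eps(\dd_xh^\eps)^2-C^\eps+D^\gamma\xi^\eps .
\end{equation}

Two couplings have been understood so far. Gerencs\'er and Toninelli \cite{GT} take $\gamma>1/4$ and $\lambda_\eps=\eps^{2\gamma-1/2}$, and add the stationary solution of the linear equation to the initial condition. They obtain a Gaussian limit in which a second, independent white noise appears. Hairer \cite{H25} takes $\gamma=1$ and, in our normalisation, $\lambda_\eps=\eps^{3/4}$, and obtains the usual KPZ equation. Versions of his theorem were later proved through moments by Parekh \cite{Par} and through It\^o calculus by Dareiotis and Gerencs\'er \cite{DG}. The latter work also treats nonlinear noise coefficients, and mentions the extension to all $\gamma>1/4$ as an expectation. Other instances of variance blow-up are studied in \cite{GH,GHS}.

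Here we treat all $\gamma\ge1/4$ and all couplings. With $\hat\rho(q)=\int\rho(x)e^{-2\pi iqx}dx$, set
\begin{equation}\label{eq:const}
\begin{aligned}
a_\eps&=\eps^{1/2-2\gamma},&c_*^2&=2\int_{\R^2}\frac{|q|^{4\gamma+4}\hat\rho(q)^4\hat\rho(\tau)^4}{(\tau^2+4\pi^2q^4)^2}\,d\tau\,dq&&\text{if }\gamma>1/4,\\
a_\eps&=|\log\eps|^{1/2},&c_*^2&=\frac1{4\pi^2}&&\text{if }\gamma=1/4,
\end{aligned}
\end{equation}
and let $\sigma_\eps=\lambda_\eps^2a_\eps$. We write $\cC^\alpha=B^\alpha_{\infty,\infty}(\T)$, and $\tilde\xi$ denotes a space-time white noise independent of $\xi$.

\begin{theorem}\label{thm:main}
Let $\gamma\ge1/4$, $T,\theta,\kappa>0$ and $\psi\in\cC^\theta$. In each of the following cases, the stated convergence holds as $\eps\to0$ for suitable constants $C^\eps$.
\begin{enumerate}
\item[(i)] Suppose $\lambda_\eps a_\eps\to\ell\in[0,\infty)$ and $h^\eps(0)=\psi$. Then $h^\eps$ converges in law in $C([0,T];\cC^{\theta\wedge(1/2-\gamma)-\kappa})$ to the solution of
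\[
(\dd_t-\Delta)h=D^\gamma\xi+\ell c_*\tilde\xi,\qquad h(0)=\psi .
\]
\item[(ii)] Suppose $\lambda_\eps a_\eps\to\infty$, $\sigma_\eps\to\sigma_0\in[0,\infty)$ and $h^\eps(0)=\lambda_\eps a_\eps\psi$. Then $h^\eps/(\lambda_\eps a_\eps)$ converges in law in the same space to the solution of
\[
(\dd_t-\Delta)h=\sigma_0(\dd_xh)^2+c_*\tilde\xi,\qquad h(0)=\psi .
\]
If $\sigma_0>0$, this is the Cole--Hopf solution, and the convergence holds in $C([0,T];\cC^{\theta\wedge(1/4)-\kappa})$.
\item[(iii)] Suppose $\sigma_\eps\to\infty$ and $h^\eps(0)=\psi$. Then there are constants $b_\eps$ with $b_\eps/(1+\lambda_\eps)\to\infty$ such that the finite-dimensional distributions of $\lambda_\eps h^\eps(t,x)/b_\eps$ converge to those of $(t,x)\mapsto\mathcal B_t$, where $\mathcal B$ is a standard Brownian motion.
\end{enumerate}
\end{theorem}

The theorem holds along any sequence $\eps\to0$, and every sequence of couplings has a subsequence that falls under one of the three cases. It therefore also tells us when there is no limit without further normalisation.

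\begin{corollary}\label{cor}
Let $\gamma\ge1/4$ and $h^\eps(0)=\psi$. There are constants $C^\eps$ making $h^\eps$ tight as a space-time distribution, as $\eps\to0$, if and only if $\lambda_\eps a_\eps$ stays bounded. If $\lambda_\eps=1$, then for every choice of $C^\eps$ and all $t>0$, $x\in\T$, both $|h^\eps(t,x)|$ and $|\int_\T h^\eps(t,y)\,dy|$ tend to infinity in probability.
\end{corollary}

Thus the range $\gamma<1/4$ of \cite{Hos} is optimal for these approximations of \eqref{eq:KPZ}.

\begin{remark}
The setting of \cite{GT} is (i) with $\gamma>1/4$ and $\ell=1$. The unprepared initial condition was left open there for $\gamma\ge1/2$; for the prepared one see Remark \ref{rem:ini}. Our $c_*$ differs from the formula displayed in \cite{GT}, which omits the effect of mollifying in time and a power of $2\pi$. The setting of \cite{H25} is (ii) with $\gamma=1$ and $\sigma_\eps$ constant. For general $\gamma>1/4$, the case $\sigma_\eps=1$ is the statement expected in \cite{DG}.

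The closest results to (iii) that we know of are the large-time central limit theorem for a fixed noise on a fixed torus \cite{GK}, the variance asymptotics for white noise on growing tori \cite{DGK}, which use the explicit invariant measure, and the central limit theorem for first-passage percolation in thin cylinders \cite{CD}.
\end{remark}

\begin{remark}
The normalisation $b_\eps$ is the standard deviation defined in Theorem \ref{thm:main2} below. We bound it from both sides in Lemmas \ref{lem:lower} and \ref{lem:conc}, but we do not determine its order. For $\gamma>1/4$ and $\lambda_\eps\ll\eps^{\gamma-1/2}$, comparison with \cite{DGK} suggests $b_\eps^2\asymp\sigma_\eps^3$. Proving this would amount to identifying a KPZ exponent for a non-integrable model.
\end{remark}

We deduce Theorem \ref{thm:main} from a statement about the Cole--Hopf transform. From now on we mostly drop the index $\eps$. Let $V=\lambda D^\gamma\xi^\eps$, let $P_t$ be the heat semigroup on $\T$, and let $Z_{s,t}$ be the propagator of $\dd_tu=\Delta u+Vu$ from time $s$ to time $t$. With $\sca{f,f'}=\int_\T ff'$, put
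\[
X_{s,t}=\int_s^tP_{t-r}V(r)\,dr,\qquad X(t)=X_{0,t},\qquad G_{s,t}=\log\sca{1,Z_{s,t}1}.
\]
The solution of \eqref{eq:KPZeps} is given by $\lambda h^\eps(t)=\log Z_{0,t}e^{\lambda h^\eps(0)}-\lambda C^\eps t$.

\begin{theorem}\label{thm:main2}
Let $\gamma\ge1/4$ and $T>0$.
\begin{enumerate}
\item[(a)] In case (i) put $m=\lambda$ and $\sigma_0=0$. In case (ii) put $m=\sigma$ and $\ell=1$. There are constants $\Lambda=\Lambda_\eps$ such that, for $0<\alpha<\theta\wedge\frac14$, the process
\[
m^{-1}\big(\log Z_{0,t}e^{m\psi}-\Lambda t-X(t)\big)
\]
converges in law in $C([0,T];\cC^\alpha)$, jointly with $\xi$, to the solution of $(\dd_t-\Delta)h=\sigma_0(\dd_xh)^2+\ell c_*\tilde\xi$ with $h(0)=\psi$.
\item[(b)] Suppose $\sigma\to\infty$ and let $b^2=\Var G_{0,1}$. Then $b/(1+\lambda)\to\infty$. Moreover, there are constants $\Lambda=\Lambda_\eps$ and continuous martingales $\cM=\cM^\eps$, converging in law in $C([0,T])$ to $\mathcal B$, such that for every $t\in(0,T]$
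\[
\sup_{x\in\T}\E\big|b^{-1}\big(\log Z_{0,t}1(x)-\Lambda t\big)-\cM_t\big|^2\to0 .
\]
\end{enumerate}
\end{theorem}

To obtain Theorem \ref{thm:main}, take $C^\eps=\Lambda/\lambda$. It is standard that $X/\lambda$ converges in probability in $C([0,T];\cC^{1/2-\gamma-\kappa})$ to the stochastic convolution of $D^\gamma\xi$. When $\sigma_0>0$, we shall also see that $X\to0$ in $C([0,T];\cC^\alpha)$. Hence (a) gives (i) and (ii). By the comparison principle, replacing the initial condition $\psi$ by $0$ changes $h^\eps$ by at most $\|\psi\|_\infty$, so (b) gives (iii).

Corollary \ref{cor} follows by passing to subsequences. If $\lambda a\to\infty$, then along a further subsequence $h^\eps$, divided by a diverging constant and shifted deterministically, has a non-deterministic limit as a distribution. This excludes tightness. If $\lambda=1$, then (b) applies and the limit $\mathcal B_t$ has no atoms.

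Part (a) is proved by expanding the propagator to second order in chaos over short time intervals. This is close in spirit to \cite{DG}, with the complication that our noise is not white in time. For (b), the task is to show that the spatial profile of $\log Z_{0,t}1$ is negligible compared with $b$. The main tool is Proposition \ref{prop:mix}, which quantifies the loss of memory of the initial condition for any size of the noise.

\section{Proof of Theorem \ref{thm:main2}}

Throughout, $\eps$ is small and $\|\cdot\|_p$ is the norm of $L^p(\Omega)$, with $2\le p<\infty$. The constants $c,C$ and those in $\lesssim$ do not depend on $\eps$ or $\lambda$. Brownian paths $B$ have generator $\Delta$. We set
\[
e_k(x)=e^{2\pi ikx},\qquad \omega_k=4\pi^2k^2,\qquad\bar\omega_k=k^2\wedge\eps^{-2},\qquad g=\lambda\eps^{1/2-\gamma}.
\]
The number $g$ is the strength of the coupling at scale $\eps$. We have $V(t,x)=\sum_k\chi_k\xi_k^\eps(t)e_k(x)$, where $\chi_k=\lambda|k|^\gamma\hat\rho(\eps k)$ and $\xi^\eps_k$ is the $k$-th Fourier mode of $\xi$ mollified in time. The weights $q_k=\chi_k^2$ satisfy $q_0=0$ and
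\begin{equation}\label{eq:q}
\eps^2\sum_kq_k\lesssim g^2\le\sigma\eps^{1/2},\qquad\sum_{k\ne0}q_k^2(k^{-2}+\eps^2)\lesssim\sigma^2 .
\end{equation}
Each fixed $q_k$ is $o(\sigma)$. By Cauchy--Schwarz it follows that, for fixed $j$ and any $\eps$-independent sequence $r_k=o(k^{-2})$,
\begin{equation}\label{eq:small}
\sum_{k\neq0}q_kk^{-2}=o(\sigma),\qquad\sum_kq_kq_{k+j}r_k=o(\sigma^2).
\end{equation}

The field $V$ is stationary and reversible in law, so $Z_{0,t}$ has the same law as its transpose. Its restrictions to sets of times at distance at least $\eps^2/2$ are independent. By Dudley's bound and Gaussian concentration,
\begin{equation}\label{eq:Theta}
\Theta:=\eps^2\sup_{[0,T+2]\times\T}|V|\quad\text{has sub-Gaussian norm }\lesssim g|\log\eps|^{1/2}.
\end{equation}
We write $\cZ_{s,t}(x,y)$, $x,y\in\R$, for the kernel of the propagator on the line with the periodic potential $V$. Thus $Z_{s,t}(x,y)=\sum_{n\in\Z}\cZ_{s,t}(x+n,y)$.

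\subsection{Weakly self-interacting paths}

For paths $B,B'$ on $[0,t]$, define $h_B\in L^2(\R\times\T)$ and $A$ by
\[
V(B)=\int_0^tV(t-s,B_s)\,ds=\xi(h_B),\qquad A(B,B')=\E\, V(B)V(B').
\]
Let $\W$ be the law of a Brownian motion or of a Brownian bridge, and let $\nu$ be the probability measure proportional to $e^{A(B,B)/2}\,\W(dB)$. Then
\begin{equation}\label{eq:Wick}
\frac{\W[e^{V(B)}\,\cdot\,]}{\E\,\W[e^{V(B)}]}=\nu[\mathcal E(B)\,\cdot\,],\qquad\mathcal E(B)=e^{V(B)-A(B,B)/2},\qquad\E\,\mathcal E(B)\mathcal E(B')=e^{A(B,B')}.
\end{equation}
Such tilted measures are a familiar device for noises that are coloured in time, see \cite{GRZ}.

Call the law $Q$ of a path with deterministic starting point \emph{diffusive} if, for all $n$, all $0=s_0\le\dots\le s_n\le t$ and all $K_i\in\Z$,
\begin{equation}\label{eq:diffusive}
\Big|Q\Big[\prod_{i=1}^ne_{K_i}(B_{s_i}-B_{s_{i-1}})\Big]\Big|\le4^n\prod_{i=1}^ne^{-\bar\omega_{K_i}(s_i-s_{i-1})/8}.
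\end{equation}

\begin{lemma}\label{lem:mom}
If $Q$ is diffusive, $1\le M\le\eps^{-2}$ and $n\ge1$, then
\[
0\le Q^{\otimes2}[A^n]\le n!\,e^{Mt}(C\sigma M^{-1/4})^n .
\]
If the two paths are shifted by independent uniform points of $\T$ and $n\ge2$, the bound holds with an additional factor $M^{-1/2}$.
\end{lemma}

\begin{proof}
We have $Q^{\otimes2}[A^n]=\|Q[h_B^{\otimes n}]\|_{L^2}^2$. Mollification in time contracts $L^2$, so this is at most
\[
n!\sum_{k\in\Z^n}\prod_iq_{k_i}\int_{0<s_1<\dots<s_n<t}\Big|Q\Big[\prod_ie_{k_i}(B_{s_i})\Big]\Big|^2ds .
\]
Substitute $K_i=k_i+\dots+k_n$ and $K_{n+1}=0$, and use \eqref{eq:diffusive} together with $\one_{s_n<t}\le e^{M(t-s_n)}$. This gives the bound $n!\,e^{Mt}C^nS_n$, where $S_0=1$ and
\[
S_n=\sum_{K\in\Z^n}\prod_{i=1}^nR_{K_i}q_{K_i-K_{i+1}},\qquad R_K=r_K+\eps^2,\qquad r_K=(K^2+M)^{-1}.
\]

On $\ell^2(\Z)$ consider the matrix $\mathsf T_{KK'}=R_K^{1/2}q_{K-K'}R_{K'}^{1/2}$ and the vector $\mathsf v_K=R_K^{1/2}q_K$. By \eqref{eq:q}, $\|\mathsf v\|\lesssim\sigma$. We claim that $\|\mathsf T\|\lesssim\sigma M^{-1/4}$. Since $R_K^{1/2}\le r_K^{1/2}+\eps$, the matrix $\mathsf T$ is entrywise dominated by a sum of four matrices. The matrix $\eps^2q_{K-K'}$ has norm $\lesssim g^2\le\sigma M^{-1/4}$. The other three have Hilbert--Schmidt norm $\lesssim\sigma M^{-1/4}$, by \eqref{eq:q} and the bounds $\sum_Kr_K\lesssim M^{-1/2}$ and $\sum_Kr_Kr_{K+k}\lesssim M^{-1/2}k^{-2}$. This proves the claim.

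Splitting $R_{K_1}=r_{K_1}+\eps^2$, we now get
\[
S_n\le CM^{-1/4}\|\mathsf T\|^{n-1}\|\mathsf v\|+Cg^2S_{n-1},
\]
and the first assertion follows by induction. A uniform shift forces $K_1=0$. In that case $S_n$ is replaced by $R_0\,(\mathsf v\cdot\mathsf T^{n-2}\mathsf v)$, and $R_0\le2/M$.
\end{proof}

\begin{lemma}\label{lem:nu}
There are $g_0,c_0\in(0,1)$ such that the following holds for $g\le g_0$.
\begin{enumerate}
\item[(1)] If $\W$ is Wiener measure, then $\nu$ is diffusive, and the $n$-point marginals of $\nu$ and $\W$ are within $Cng$ in total variation.
\item[(2)] If $\eps^2\le t\le1$ and $\sigma t^{1/4}\le c_0$, then for all $x,y\in\R$ there is a random variable $Y$ with
\[
0\le Y\le\frac{\cZ_{0,t}(x,y)}{\E\cZ_{0,t}(x,y)},\qquad\E Y\ge\tfrac12,\qquad\E Y^2\le C .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We use a coupling of Edwards--Sokal type \cite{ES}. Cut $[0,t]$ into windows $W_j=[(j-1)\eps^2,j\eps^2]\cap[0,t]$. The covariance of $V$ is even in space, is bounded by $Cg^2\eps^{-4}$, and vanishes at time lags above $\eps^2/2$. Hence $A(B,B)/2=\sum_jA_j$, where $A_j$ is an even function of the increments of $B$ in $W_j\cup W_{j+1}$ and $|A_j|\le\delta:=Cg^2$. Choose $g_0$ so that $\delta\le1/32$.

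Given $B\sim\nu$, mark each $j$ independently with probability $1-e^{-\delta-A_j}\le2\delta$. The joint law of the path and the marks is proportional to
\begin{equation}\label{eq:ES}
\W(dB)\prod_{j\text{ marked}}(e^{\delta+A_j}-1).
\end{equation}
Call $W_j$ \emph{frozen} if $j$ or $j-1$ is marked. Let $\mathcal D$ consist of the marks and the increments in the frozen windows. By \eqref{eq:ES},
\begin{equation}\label{eq:clock}
B_s=B_0+\Gamma_s+\tilde B_{\mathsf c(s)},
\end{equation}
where $\Gamma$ collects the frozen increments, $\mathsf c(s)$ is the unfrozen time up to $s$, and, given $\mathcal D$, the process $\tilde B$ is a Brownian motion, respectively a Brownian bridge of duration $\mathsf c(t)$.

Any path of the form \eqref{eq:clock}, with a $\mathcal D$-measurable $\Gamma$ and an independent Brownian motion $\tilde B$, is diffusive. Indeed, the left side of \eqref{eq:diffusive} is at most the mean of $\prod_i\exp(-\omega_{K_i}(\mathsf c(s_i)-\mathsf c(s_{i-1})))$. Given the original path, the windows with even index are frozen independently, each with probability at most $4\delta\le1/2$. An interval of length $s$ contains at least $s/(2\eps^2)-2$ complete such windows. So the $i$-th interval contributes a factor at most
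\[
\big(\tfrac12+\tfrac12e^{-\omega_{K_i}\eps^2}\big)^{(s_i-s_{i-1})/(2\eps^2)-2}\le4e^{-\bar\omega_{K_i}(s_i-s_{i-1})/8}.
\]

(1) It remains to bound the total variation distance. Call a maximal string $W_j,\dots,W_{j+r}$, with $r\ge1$ and $j,\dots,j+r-1$ marked, a \emph{cluster}. The law \eqref{eq:ES} is invariant under reversing the sign of the increments in one cluster, so different clusters contribute orthogonally to $\Gamma$. Given $B$, a fixed string of $r+1$ windows is a cluster with probability at most $(2\delta)^r$. Under $\nu$, the increments in a single window have density at most $e^{4\delta}$ with respect to their law under $\W$. By Cauchy--Schwarz within each cluster, for $s<s'$,
\[
\nu[(\Gamma_{s'}-\Gamma_s)^2]\lesssim\sum_j|W_j\cap[s,s']|\sum_{r\ge1}(r+1)^2(2\delta)^r\lesssim g^2(s'-s).
\]
Given $\mathcal D$, the increments of $B$ over disjoint intervals are independent Gaussians. The one over $[s,s']$ is at total variation distance at most
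\[
C|\Gamma_{s'}-\Gamma_s|(s'-s)^{-1/2}+C\Big(1-\frac{\mathsf c(s')-\mathsf c(s)}{s'-s}\Big)
\]
from a Brownian increment. This expression has mean $O(g)$.

(2) Let $\W$ be the bridge from $x$ to $y$, and let $E$ be the event that the total frozen time is at most $t/4$. By Markov's inequality, $\nu(E)\ge1-16\delta\ge1/2$. Put $Y=\nu[\one_E\mathcal E(B)]$. In view of \eqref{eq:Wick}, only the second moment needs a proof.

We have $A=A'+A''+O(g^2)$, where $A'$ and $A''$ are the analogues of $A$ for the two halves of $[0,t]$. By Cauchy--Schwarz it suffices to bound $\nu^{\otimes2}[\one_{E\times E}e^{2A'}]$; the term with $A''$ is treated identically after reversing time. Absorb the linear part of the bridge $\tilde B$ into $\Gamma$. On $E$, the remaining bridge from $0$ to $0$, restricted to $[0,\mathsf c(t/2)]$, has density at most $(\mathsf c(t)/(\mathsf c(t)-\mathsf c(t/2)))^{1/2}\le2$ with respect to Brownian motion. So the quantity to be bounded is at most $4Q^{\otimes2}[e^{2A'}]$ for a diffusive $Q$. Now apply Lemma \ref{lem:mom} with $M=1/t$ and $c_0$ small.
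\end{proof}

\subsection{Proof of (a)}

In this subsection $\sigma$ is bounded, and constants may depend on the bound. We have $g\lesssim\sigma^{1/2}\eps^{1/4}$, $\lambda\to0$ and $\lambda+\sigma\lesssim m\lesssim\sigma^{1/2}$. We write $\tn f_p=\sup_x\|f(x)\|_p$, and $\W$ is Wiener measure started at $0$.

The function $t\mapsto\log\W[e^{A(B,B)/2}]$ is additive up to an error $Cg^2$. It is therefore within $Cg^2$ of $\Lambda t$ for a constant $\Lambda$, and $|\Lambda|\lesssim g^2\eps^{-2}$. Let $U_{s,t}=e^{-\Lambda(t-s)}Z_{s,t}$. For deterministic $f$, \eqref{eq:Wick} gives the chaos expansion
\[
U_{0,t}f(x)=e^{O(g^2)}\sum_{n\ge0}I_n,\qquad I_n=\frac1{n!}\,\nu\big[f(x+B_t):\!V(x+B)^n\!:\big],
\]
with a deterministic prefactor that does not depend on $x$ or $f$. By Cauchy--Schwarz and Lemma \ref{lem:mom},
\[
\E I_n^2\le\frac{\nu[f(x+B_t)^2]}{n!}\big(\nu^{\otimes2}[A^{2n}]\big)^{1/2}\le\nu[f(x+B_t)^2]\,e^{Mt}(C\sigma M^{-1/4})^n .
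\]
Take $M=M_0\vee t^{-1}$ with $M_0$ large depending on $p$. Hypercontractivity then yields, for $t\in[\eps^2,T]$ and $j=1,2,3$,
\begin{equation}\label{eq:tail}
\Big\|\sum_{n\ge j}I_n\Big\|_p\lesssim(\sigma t^{1/4})^{j/2}\,\nu[f(x+B_t)^2]^{1/2}.
\end{equation}

When $f=1$, the first chaos is close to $X(t,x)=\W[V(x+B)]$. Interpolating between the two assertions of Lemma \ref{lem:nu}(1), we get for $\kappa\in(0,1)$
\[
\E|I_1-X(t,x)|^2\le\sum_kq_k\int_0^t\big|(\nu-\W)[e_k(B_s)]\big|^2ds\lesssim g^{2-2\kappa}\sum_{k\ne0}q_k(k^{-2}+\eps^2)\lesssim g^{2-2\kappa}\sigma .
\]
Now $g^{1-\kappa}\sigma^{1/2}\le\sigma^{1-\kappa}\lambda^\kappa a^{\kappa/2}\eps^{(1-\kappa)/4}$. Choosing $\kappa$ small, we conclude that for every $\alpha<1/4$
\begin{equation}\label{eq:I1}
\|I_1-X(t,x)\|_p\lesssim m\eps^\alpha .
\end{equation}

\begin{lemma}\label{lem:local}
Let $0<\alpha<1/4$ and $0\le s<t\le T$. Let $f$ be a random function determined by $V$ up to time $s$. Then
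\begin{align}
\tn{(U_{s,t}-P_{t-s})f}_p&\lesssim\sigma^{1/2}(t-s)^{\alpha/2}\tn f_{2p},\label{eq:L1}\\
\tn{U_{s,t}1-1-X_{s,t}}_p&\lesssim m(t-s)^{\alpha/2}.\label{eq:L2}
\end{align}
\end{lemma}

\begin{proof}
Suppose first that $t-s\le2\eps^2$. The integral of $V$ along a fixed path is then Gaussian with standard deviation $\lesssim g(t-s)/\eps^2$. By the Feynman--Kac formula and the inequalities of Minkowski and H\"older, the left sides are $\lesssim g(t-s)\eps^{-2}\tn f_{2p}$ and $\lesssim g^2(t-s)\eps^{-2}$, respectively. This suffices.

Now let $t-s>2\eps^2$. Then \eqref{eq:L2} follows from \eqref{eq:tail} and \eqref{eq:I1}. For \eqref{eq:L1}, put $s'=s+\eps^2$. If $f'$ is independent of $U_{s',t}$, then \eqref{eq:tail} and Lemma \ref{lem:nu}(1) give
\[
\tn{(U_{s',t}-P_{t-s'})f'}_p\lesssim\big(g+\sigma^{1/2}(t-s)^{1/8}\big)\tn{f'}_p .
\]
This applies to $f'=P_{\eps^2}f$ and to $f'=P_{\eps^2}|f|$. Moreover,
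\[
|U_{s,t}f-U_{s',t}P_{\eps^2}f|\le(e^{\Theta+Cg^2}-1)\,U_{s',t}P_{\eps^2}|f| .
\]
By \eqref{eq:Theta}, the first factor on the right has $L^{2p}$ norm $\lesssim\sigma^{1/2}\eps^\alpha$. H\"older's inequality completes the proof.
\end{proof}

We can now prove tightness. Put $u(t)=U_{0,t}e^{m\psi}$ and $v=(u-1-X)/m$. Then
\begin{equation}\label{eq:v}
m\big(v(t)-P_{t-s}v(s)\big)=(U_{s,t}1-1-X_{s,t})+(U_{s,t}-P_{t-s})(u(s)-1).
\end{equation}
By \eqref{eq:L1}, $\tn{u(s)-1}_p\lesssim\sigma^{1/2}$ for all $p$. Hence Lemma \ref{lem:local} gives $\tn{v(t)-P_{t-s}v(s)}_p\lesssim(t-s)^{\alpha/2}$. With $t_j=2^{-j}t$, write
\[
v(t)=P_tv(0)+\sum_{j\ge1}P_{t_j}\big(v(t-t_j)-P_{t_j}v(t-2t_j)\big).
\]
The increment of the $j$-th term between $x$ and $y$ has $L^p$ norm $\lesssim t_j^{\alpha/2}(1\wedge|x-y|t_j^{-1/2})$. Summing over $j$ bounds the spatial increments of $v$, and with them $P_{t-s}v(s)-v(s)$. For $\alpha<\theta\wedge\frac14$ we obtain
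\begin{equation}\label{eq:Holder}
\|v(t,x)-v(s,y)\|_p\lesssim|t-s|^{\alpha/2}+|x-y|^\alpha .
\end{equation}
By Kolmogorov's criterion, $v$ is tight in $C([0,T];\cC^\alpha)$ for all such $\alpha$, and its norm has bounded moments.

The same argument applies to $\sigma^{-1/2}X$, because
\[
\E X_{s,t}(x)^2\lesssim\sum_{k\ne0}q_k\big((t-s)\wedge k^{-2}\big)\lesssim\sigma(t-s)^{1/4}
\]
by \eqref{eq:q} and Cauchy--Schwarz. The middle expression is also $o(\sigma)$, by \eqref{eq:small}. Therefore
\begin{equation}\label{eq:X0}
\sigma^{-1/2}X\to0\quad\text{in probability in }C([0,T];\cC^\alpha).
\end{equation}

The new noise comes from the second chaos. Let $\bar X(t)=X_{-\infty,t}$ and
\[
\tilde\xi^\eps=\sigma^{-1}\big(V\bar X-\E[V\bar X]\big).
\]
As test functions we use finite sums $\phi=\sum_j\phi_j(t)e_j(x)$ with $\phi_j\in L^2(\R)$.

\begin{lemma}\label{lem:noise}
The finite-dimensional distributions of $(\xi,\tilde\xi^\eps)$ converge to those of $(\xi,c_*\tilde\xi)$. For trigonometric polynomials $\varphi,f$ and fixed $s<t$, the second chaos component of $\sca{\varphi,U_{s,t}f}$ equals $\sigma\tilde\xi^\eps(\phi)+o(\sigma)$ in $L^2$, where $\phi(r,\cdot)=\one_{[s,t]}(r)(P_{t-r}\varphi)(P_{r-s}f)$.
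\end{lemma}

\begin{proof}
For $z=(\tau,k)\in\R\times\Z$, let $\mathsf m(z)=\chi_k\hat\rho(\eps^2\tau)$ and $\mathsf G(z)=(2\pi i\tau+\omega_k)^{-1}$. In Fourier variables, $\tilde\xi^\eps(\phi)$ is the double Wiener integral of
\[
(2\sigma)^{-1}\hat\phi(-z-z')\,\mathsf m(z)\mathsf m(z')\big(\mathsf G(z)+\mathsf G(z')\big).
\]
By \eqref{eq:q}, its variance is at most $C\|\phi\|_{L^2}^2$, with $C$ depending on the spatial modes present in $\phi$. We may therefore assume that $\hat\phi$ is smooth and compactly supported.

For bounded $z+z'$ we have $\mathsf G(z')=\overline{\mathsf G(z)}(1+O(1/|k|))$. By \eqref{eq:small}, the variance is thus, up to $o(1)$,
\[
2\int|\hat\phi(-\zeta)|^2\Big(\sigma^{-2}\sum_{k\ne0}\int_\R\mathsf m(z)^2\mathsf m(\zeta-z)^2\frac{k^4\,d\tau}{(\tau^2+4\pi^2k^4)^2}\Big)d\zeta .
\]
For $\gamma>1/4$, rescaling $(\tau,k)$ by $(\eps^2,\eps)$ turns the bracket into a Riemann sum converging to $c_*^2/2$. For $\gamma=1/4$, the bracket equals $|\log\eps|^{-1}\big(\sum_{0<|k|<1/\eps}(16\pi^2|k|)^{-1}+O(1)\big)$, which also converges to $c_*^2/2$.

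By Schur's test, the operator norm of the kernel is
\[
\lesssim\sigma^{-1}\lambda^2\sup_{k\ne0}|k|^{2\gamma-2}|\hat\rho(\eps k)|\lesssim a^{-1}(1+\eps^{2-2\gamma})\to0 .
\]
So the fourth cumulant tends to zero. The first claim now follows from the fourth moment theorem and its multivariate version \cite[Thms.~5.2.7 and 6.2.3]{NP}.

For the second claim, take $\varphi=e_i$ and $f=e_j$. Apart from the factor $e^{O(g^2)}$, both random variables have the form
\[
\sum_{k+l=-i-j}\chi_k\chi_l\iint_{r<r'}F_k(r,r'):\!\xi_k^\eps(r)\xi_l^\eps(r')\!:\,dr\,dr' .
\]
The second moment of such an expression is at most $2\sum q_kq_l\|F_k\|^2_{L^2}$. For $\sca{\varphi,U_{s,t}f}$, the function $F_k$ is supported on $s<r<r'<t$, and there
\[
F_k(r,r')=\nu\big[e_{-i}(B_{t-r'})\,e_{k+j}(B_{t-r}-B_{t-r'})\,e_j(B_{t-s}-B_{t-r})\big].
\]
By both parts of Lemma \ref{lem:nu}(1), replacing $\nu$ by $\W$ changes $F_k$ by $O(g(k^{-2}+\eps^2))$ in squared $L^2$ norm. By \eqref{eq:q}, this is negligible. After the replacement,
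\[
F_k=e^{-\omega_i(t-r')-\omega_{k+j}(r'-r)-\omega_j(r-s)}\one_{s<r<r'<t}.
\]
For $\sigma\tilde\xi^\eps(\phi)$ we have instead $F_k=e^{-\omega_i(t-r')-\omega_k(r'-r)-\omega_j(r'-s)}\one_{s<r'<t}$. The squared $L^2$ distance between these two functions is $o(k^{-2})$, and \eqref{eq:small} applies.
\end{proof}

It remains to identify the limit. Suppose first that $\sigma_0=0$. By Taylor's formula in the algebra $\cC^\alpha$,
\[
\big\|m^{-1}(\log u-X)-v\big\|_{\cC^\alpha}\lesssim m^{-1}\|X+mv\|_{\cC^\alpha}^2
\]
whenever $\|X+mv\|_{\cC^\alpha}$ is small. By \eqref{eq:X0} and $m\to0$, the right side tends to zero in probability, uniformly in time. Next, take $s=0$ in \eqref{eq:v} and test against $e_j$. The last term is $O(\sigma^{1/2}m)$. By \eqref{eq:tail}, \eqref{eq:I1} and Lemma \ref{lem:noise},
\[
\sca{e_j,v(t)}=\sca{e_j,P_t\psi}+\frac\sigma m\,\tilde\xi^\eps\big(\one_{[0,t]}P_{t-\cdot}e_j\big)+o(1)\quad\text{in }L^2 .
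\]
Since $\sigma/m\to\ell$, this proves (a) when $\sigma_0=0$.

Now let $\sigma_0>0$, and let $(\xi,c_*\tilde\xi,u^0)$ be a subsequential limit in law of $(\xi,\tilde\xi^\eps,u)$. By \eqref{eq:small}, truncating the heat kernel in $\bar X$ at any fixed positive time changes $\tilde\xi^\eps(\phi)$ by $o(1)$. Hence, for each $s$, the noise $\tilde\xi$ after time $s$ is independent of $(u^0,\tilde\xi)$ up to time $s$.

Fix a trigonometric polynomial $\varphi$ and a partition $t_j=j\delta$ of $[0,t]$, with $\delta$ small. The function $f_j=u((t_j-\eps^2)_+)$ is independent of $U_{t_j,t_{j+1}}$. By tightness,
\[
\sca{\varphi,u(t_{j+1})}-\sca{\varphi,U_{t_j,t_{j+1}}f_j}\to0\quad\text{in probability.}
\]
Expand the second term in chaos with $f_j$ held fixed, and let $\mathsf R_j$ be the sum of the terms of order at least $3$. The $n$-th term has second moment $\lesssim\|f_j\|_\infty^2\,\nu^{\otimes2}[|A|^n]/n!$, where the paths have independent uniform starting points. Apply the second part of Lemma \ref{lem:mom} with $M=1/\delta$, using Cauchy--Schwarz for odd $n$. This gives $\E|\mathsf R_j|^2\lesssim\delta^{1/2+3/4}$. As $\mathsf R_j$ and $\mathsf R_{j'}$ are orthogonal for $|j-j'|\ge2$, we get $\|\sum_j\mathsf R_j\|_2\lesssim\delta^{1/8}$.

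The terms of order $0$, $1$ and $2$ are uniformly bounded linear maps from $C(\T)$ to $L^2$, applied to $f_j$. To find their limits we may thus replace $f_j$ by a Fej\'er sum. For trigonometric polynomials, the term of order $1$ is $O(\lambda)$, and the other two are described by Lemmas \ref{lem:nu}(1) and \ref{lem:noise}. By Fatou's lemma,
\[
\sca{\varphi,u^0(t)-u^0(0)}-\sum_j\sca{P_\delta\varphi-\varphi,u^0(t_j)}-\sigma_0c_*\sum_j\int_{t_j}^{t_{j+1}}\!\!\int_\T(P_{t_{j+1}-r}\varphi)(P_{r-t_j}u^0(t_j))\,\tilde\xi(dr,dx)
\]
has $L^2$ norm $\lesssim\delta^{1/8}$. Letting $\delta\to0$ and using \eqref{eq:Holder}, we see that $u^0$ solves the It\^o equation
\[
\dd_tu^0=\Delta u^0+\sigma_0c_*u^0\tilde\xi,\qquad u^0(0)=e^{\sigma_0\psi}.
\]
This solution is unique, and it is strictly positive \cite{Mue}. Taking logarithms and using \eqref{eq:X0} finishes the proof of (a).\qed

\subsection{A short recap of Gaussian convexity and positive kernels}

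The logarithm of a partition function is a convex function of $V$, continuous in the supremum norm. For such a function $F$, Ehrhard's inequality \cite{Ehr} says that $r\mapsto\Phi^{-1}(\PP(F\le r))$ is concave, where $\Phi$ is the standard normal distribution function. Its use for lower tails is due to \cite{PV}; see \cite{LX} for recent applications to polymers. We need the following form.

\begin{lemma}\label{lem:Ehr}
Let $F$ be as above, $R>0$ and $N\ge2$. If $\PP(F>-R)\ge2\PP(F>R)+1/N$, then $\|F_-\|_p\le C_pR\log N$.
\end{lemma}

\begin{proof}
Let $\Psi(r)=\Phi^{-1}(\PP(F\le r))$. The hypothesis gives $\Psi(-R)\le\sqrt{2\log N}$. Since $\Phi'(y)/(1-\Phi(y))\le1+y_+$, it also gives $\Psi(R)-\Psi(-R)\ge c/\sqrt{\log N}$. By concavity, $\Psi(-R-r)\le\sqrt{2\log N}-cr/(2R\sqrt{\log N})$ for $r>0$. Integrating this tail bound proves the claim.
\end{proof}

The \emph{projective diameter} of a positive continuous kernel $Z$ on $\T$ is
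\[
d(Z)=\sup_{x,x',y,y'}\log\frac{Z(x,y)Z(x',y')}{Z(x,y')Z(x',y)} ;
\]
see \cite{Ros} for the use of the projective metric in the study of KPZ. It follows directly from the definition that $d$ is invariant under transposition, that $d(ZZ')\le d(Z)\wedge d(Z')$, and that for nonzero finite measures $\mu,\mu'$
\begin{equation}\label{eq:proj}
\Big|\log\frac{Z\mu(x)}{\sca{1,Z\mu}}-\log\frac{Z\mu'(x)}{\sca{1,Z\mu'}}\Big|\le d(Z).
\end{equation}
For $t\le1$ one has $d(P_t)\asymp1/t$.

Finally, by the Karlin--McGregor formula \cite{KM}, the kernel on the line satisfies
\begin{equation}\label{eq:TP}
\cZ_{s,t}(x,y)\cZ_{s,t}(x',y')\ge\cZ_{s,t}(x,y')\cZ_{s,t}(x',y)\qquad\text{for }x\le x',\ y\le y'.
\end{equation}

\subsection{Proof of (b)}

From now on $\sigma\to\infty$. Put
\[
L=\sigma^2/(1\vee g)^4,\qquad w=1+g|\log\eps|^{1/2}.
\]
One may think of $1/L$ as the length at which the noise starts to matter. We have $\sigma^2=g^4/\eps$, with an extra factor $|\log\eps|$ when $\gamma=1/4$. Hence $(1\wedge g)^4/\eps\le L\le|\log\eps|/\eps$, and
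\begin{equation}\label{eq:L}
L\to\infty,\qquad\eps^2\le L^{-3/2},\qquad w\lesssim(1\vee g)\sqrt{\log L},\qquad\lambda\le(1\vee g)L^{1/4}.
\end{equation}

To \emph{erase a layer} means to set $V=0$ on a time interval of length at most $\eps^2$. This makes the potentials on the two sides of a full layer independent. By \eqref{eq:Theta}, it changes the logarithm of any kernel, uniformly, by a random variable of $L^p$ norm $\lesssim w$.

We begin with lower and upper bounds on fluctuations. None of the numerical exponents below is optimised.

\begin{lemma}\label{lem:lower}
One has $b\gtrsim wL^{0.49}$. In particular, $b/(1+\lambda)\to\infty$.
\end{lemma}

\begin{proof}
Write $G=G_{0,1}=\log\W[e^{V(B)}]$, where $\W$ is Wiener measure with a uniform starting point. Let $Q=e^{V(B)-G}\,\W$ be the polymer measure. The expected Malliavin Hessian $\mathsf H$ of $G$ is the nonnegative operator with quadratic form $\phi\mapsto\E\Var_Q(\phi,h_B)_{L^2}$. The second chaos component of $G$ has kernel $\mathsf H/2$. Therefore, for mutually orthogonal projections $\Pi_k$ of finite rank,
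\begin{equation}\label{eq:HS}
2b^2\ge\|\mathsf H\|_{\rm HS}^2\ge\sum_k\frac{(\tr\Pi_k\mathsf H)^2}{\operatorname{rank}\Pi_k}.
\end{equation}
Gaussian integration by parts gives
\begin{equation}\label{eq:trace}
\lambda\dd_\lambda\E G=\E\,Q[V(B)]=\tr\mathsf H\le\sup_BA(B,B)\lesssim g^2\eps^{-2}.
\end{equation}
By Jensen's inequality $G\ge0$. So the relative entropy $Q[V(B)]-G$ of $Q$ with respect to $\W$ has mean $\lesssim g^2\eps^{-2}$.

Fix $2\le k\le1/(2\eps)$. Choose $\lfloor k^2/3\rfloor$ disjoint intervals $J\subset[0,1]$ of length $3k^{-2}$, with middle thirds $J'$. Let $\Pi_k$ project onto the span of the functions $\one_{J'}(1-s)e_{\pm k}(x)$. Its rank is at most $k^2$, and
\[
\tr\Pi_k\mathsf H=\frac{2q_k}{k^2}\sum_J\E\Var_QY_J,\qquad Y_J=k^2\int(\rho^{\eps^2}*\one_{J'})(s)\,e_k(B_s)\,ds .
\]
We have $|Y_J|\le1$. Condition on the path before $J$, and measure time from the left end of $J$. Under $\W$, the conditional covariance of $e_k(B_s)$ and $e_k(B_{s'})$ is $e^{-\omega_k|s-s'|}-e^{-\omega_k(s+s')}$. This is at least $c$ for $s,s'\in[\frac34k^{-2},\frac94k^{-2}]$, so the conditional variance of $Y_J$ is at least $c$.

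By Pinsker's inequality, the conditional variance under $Q$ is at least $c/2-C\mathrm{Ent}_J$, where $\mathrm{Ent}_J$ is the conditional relative entropy of the increments in $J$. By the chain rule, $\sum_JQ[\mathrm{Ent}_J]$ is at most the total entropy. Thus $\tr\Pi_k\mathsf H\ge q_k(c-Cg^2/(\eps k)^2)$. For some $C_1$ it follows that
\begin{equation}\label{eq:trk}
\tr\Pi_k\mathsf H\gtrsim\lambda^2k^{2\gamma}\qquad\text{whenever }C_1(1+g/\eps)\le k\le1/(2\eps).
\end{equation}

Decrease $g_0$ so that $C_1g_0\le1/8$, and suppose first that $g\le g_0$. Then \eqref{eq:HS} gives $b^2\gtrsim\lambda^4\sum k^{4\gamma-2}$, the sum being over the range in \eqref{eq:trk}. This is $\gtrsim L$ if $\gamma>1/4$ or $g\le\eps^{1/8}$. In the remaining case it is $\gtrsim L/|\log\eps|\gtrsim L/\log L$. By \eqref{eq:L}, this suffices.

Now let $g>g_0$. By \eqref{eq:trace} and convexity in $\lambda$, the ratio $\tr\mathsf H/\lambda$ is nondecreasing in $\lambda$. Comparing with the coupling for which $g=g_0$, and summing \eqref{eq:trk} there, we get $\tr\mathsf H\gtrsim g\eps^{-2}$. Let $\kappa=10^{-3}$, and let $\Pi$ project onto the span of the functions $\one_{[-1/2,3/2]}(s)e^{\pi ijs}e_k(x)$ with $|j|\le\eps^{-2-\kappa}$ and $|k|\le\eps^{-1-\kappa}$. Let $V'$ be the part of $V$ that comes from $(1-\Pi)\xi$. Integration by parts and the rapid decay of $\hat\rho$ give
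\[
\tr(1-\Pi)\mathsf H=\E\,Q[V'(B)]\le\E\sup_{[0,1]\times\T}|V'|\lesssim g .
\]
Hence \eqref{eq:HS} yields $b^2\gtrsim g^2\eps^{-4}\eps^{3+2\kappa}$, which again suffices.
\end{proof}

\begin{lemma}\label{lem:conc}
Let $t_*=c_0^4L^{-2}\vee4\eps^2$. For nonzero finite measures $\mu,\mu'$ on $\T$, put $F=\log\sca{\mu',Z_{0,t}\mu}$. The following bounds are uniform in $\mu,\mu'$.
\begin{enumerate}
\item[(1)] For $t\le t_*$ there is a deterministic kernel $\bar Z_t$ such that $\|F-\log\sca{\mu',\bar Z_t\mu}\|_p\lesssim w$.
\item[(2)] For $t\le1$ one has $\|F-\E F\|_p\lesssim w(1+L\sqrt t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $t\le4\eps^2$ or $g>g_0$, then $t\lesssim\eps^2$, and we take $\bar Z_t=P_t$. Otherwise take $\bar Z_t=\E Z_{0,t}$, and let $F'=F-\log\sca{\mu',\bar Z_t\mu}$. Since $\E e^{F'}=1$, the upper tail of $F'$ is exponential. The variable $e^{F'}$ is a convex combination of the ratios in Lemma \ref{lem:nu}(2). So $\PP(e^{F'}\ge1/4)\ge c$ by the Paley--Zygmund inequality. Lemma \ref{lem:Ehr} now applies with constant $R$ and $N$.

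(2) Cut $\xi$ into time slabs of length $t_*/2$. Only $O(1+L^2t)$ of them affect $F$. The $j$-th slab affects $V|_{[0,t]}$ only on an interval $J$ of length at most $t_*$. Erase a layer on each side of $J$, condition on the potential beyond these layers, and apply (1) on $J$. This shows that $F$ is within $Cw$, in $L^p$, of a function of the other slabs. The Doob martingale of $F$ along the slabs therefore has increments of $L^p$ norm $\lesssim w$. Burkholder's inequality gives the claim.
\end{proof}

For $\eta\in\R$, define the tilted kernels
\[
Z^\eta_{s,t}(x,y)=\sum_ne^{\eta(x+n-y)}\cZ_{s,t}(x+n,y).
\]
They are kernels on $\T$ and compose like $Z_{s,t}$. If $V$ were white in time, its law would be invariant under shears. The next lemma is a one-sided substitute, obtained by an argument of the kind used in \cite{BD}.

\begin{lemma}\label{lem:shear}
For $t\le1$ and every nonzero finite measure $\mu$, in the sense of distributions,
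\[
\dd_x^2\,\E\log Z_{0,t}\mu(x)\ge-Cw/t,\qquad\dd_\eta^2\,\E\log\sca{1,Z^\eta_{0,t}1}\ge ct/w .
\]
\end{lemma}

\begin{proof}
Write $V=\mathsf k*\xi$. Since $\xi$ is shear invariant, $V(s,x+vs)$ has the same law as $V_v=\mathsf k_v*\xi$, where $\mathsf k_v(s,x)=\mathsf k(s,x+vs)$. Uniformly in $v$, the stationary Gaussian field $\dd_v^2V_v$ has variance $\lesssim\eps^6\sum_kk^4q_k\lesssim g^2$, and its spatial derivative has variance $\lesssim g^2\eps^{-2}$. Hence $\E\sup_x|\dd^2_vV_v(s,x)|\lesssim w$.

A log-partition function is convex in its exponent. So for $\beta\in\R$ and the path measures $\mathsf Q$ below, the function
\[
f_\beta(v)=\E\log\int\exp\Big(\beta v(B_t-B_0)+\int_0^tV(s,B_s+vs)\,ds\Big)\mathsf Q(dB)
\]
satisfies $f_\beta''\ge-Cwt$, with $C$ independent of $\beta$.

First let $\mathsf Q$ be the unnormalised Brownian path measure from the periodic extension of $\mu$ to the point $x$. Then $\E\log Z_{0,t}\mu(x+vt)=f_{-1/2}(v)-v^2t/4$, which gives the first bound. Next let $\mathsf Q$ be Wiener measure with a uniform starting point. By the Cameron--Martin formula,
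\[
\E\log\sca{1,Z_{0,t}^{\beta v}1}=f_{\beta-1/2}(v)+(\beta-\tfrac14)v^2t .
\]
With $\beta=(C+1)w$, the second derivative in $v$ is at least $\beta t$. This gives the second bound.
\end{proof}

The next lemma is deterministic. It says that a kernel which remembers its starting point has an essentially fixed winding number.

\begin{lemma}\label{lem:dich}
Let $\eta\ge1$ and $Z=Z_{s,t}$. If $d(Z)>16\eta$, then there is $n_0\in\Z$ such that $Z^{\pm\eta}\le e^{\pm\eta n_0+6\eta}Z$ pointwise.
\end{lemma}

\begin{proof}
Let $S(x,y)=\log\cZ(x+1,y)-\log\cZ(x,y)$. By \eqref{eq:TP} and the periodicity $\cZ(x+1,y+1)=\cZ(x,y)$, the function $S$ is nondecreasing in $y$ and nonincreasing in $x$. Thus $S_n=S(n,0)$ is nonincreasing, and
\begin{equation}\label{eq:inter}
S_{n+1}\le S(x+n,y)\le S_{n-1}\qquad\text{for }x,y\in[0,1].
\end{equation}
Since $V$ is bounded on $[s,t]\times\R$, we have $S_n\to\mp\infty$ as $n\to\pm\infty$.

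Suppose that $|S_{n-1}|,|S_n|\le2\eta$ for some $n$. On $[0,1]^2$, write $Z(x,y)=\cZ(x+n,y)\Sigma(x,y)$. Put
\[
\Sigma_+=\sum_{j\ge1}e^{S_{n+1}+\dots+S_{n+j}},\qquad\Sigma_-=\sum_{j\ge1}e^{-S_{n-2}-\dots-S_{n-j-1}} .
\]
By \eqref{eq:inter}, $\Sigma\ge1+\Sigma_++\Sigma_-$ and
\[
\Sigma\le1+e^{S_{n-1}}+e^{S_{n-1}+S_n}(1+\Sigma_+)+e^{-S_n}+e^{-S_n-S_{n-1}}(1+\Sigma_-)\le5e^{4\eta}(1+\Sigma_++\Sigma_-).
\]
By \eqref{eq:TP}, the logarithmic cross-ratios of $\cZ$ on $[n,n+1]\times[0,1]$ are bounded by the one at the corners, which is $S_{n-1}-S_n\le4\eta$. Hence $d(Z)\le4\eta+2(4\eta+\log5)\le16\eta$, contrary to the assumption.

So at most one index satisfies $|S_n|\le2\eta$. There is then $n_0$ with $S_n>2\eta$ for $n<n_0$ and $S_n<-2\eta$ for $n>n_0$. By \eqref{eq:inter}, $\cZ(x+n,y)\le e^{4\eta-2\eta|n-n_0|}Z(x,y)$ on $[0,1]^2$. Multiply by $e^{\pm\eta(x+n-y)}$ and sum over $n$.
\end{proof}

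By Lemma \ref{lem:shear}, the winding number does respond to a tilt. Combining the two lemmas therefore bounds the projective diameter.

\begin{proposition}\label{prop:mix}
For $t\in[\eps^2,1]$ one has $\|d(Z_{0,t})\|_2\lesssim w/t$.
\end{proposition}

\begin{proof}
We always have the crude bound
\begin{equation}\label{eq:crude}
d(Z_{0,t})\le d(Z_{0,\eps^2})\le C\eps^{-2}+4\Theta .
\end{equation}
We first show that
\begin{equation}\label{eq:median}
\PP\big(d(Z_{0,t})\le Cw/t\big)\ge\tfrac12\qquad\text{for all }t\in[\eps^2,1].
\end{equation}
Let $\eta=C_2w/t$ with $C_2\ge1$ large. If $\eta>\eps^{-2}$, then \eqref{eq:median} follows from \eqref{eq:crude}. So let $\eta\le\eps^{-2}$, and suppose for contradiction that $\PP(d(Z_{0,t})\le17\eta)<1/2$.

Define $s_1=0$ and
\[
\tau_j=\inf\{r>s_j:\ d(Z_{s_j,r})\le17\eta\},\qquad s_{j+1}=\tau_j+\eps^2 .
\]
The time $\tau_j+\eps^2/4$ is a stopping time for $\xi$, and the potential after $s_{j+1}$ depends only on later noise. By the strong Markov property, the durations $\tau_j-s_j$ are i.i.d. until one of them is infinite. So the first index $J$ with $\tau_J-s_J>t$ is geometric, and $\|J\|_2\le C$.

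The interval $[0,t]$ is a union of at most $J$ blocks $[s_j,\tau_j\wedge t]$ and at most $J$ gaps of length $\delta\le\eps^2$. The map $r\mapsto d(Z_{s,r})$ is continuous and tends to infinity as $r\downarrow s$. So each block has diameter at least $17\eta$, and Lemma \ref{lem:dich} applies to it. On a gap we have $Z^{\pm\eta}\le e^{2\Theta+C\eta}Z$. Indeed, after removing the potential this reduces to the bound
\[
\sum_ne^{\eta(|n|+1)-|n|(|n|-1)/(4\delta)}\le e^{C\eta},
\]
which holds because $1\le\eta\le1/\delta$.

Compose these inequalities and add the resulting bounds for $\eta$ and $-\eta$. The winding numbers cancel, leaving
\[
\log\sca{1,Z_{0,t}^{\eta}1}+\log\sca{1,Z_{0,t}^{-\eta}1}-2G_{0,t}\le CJ(\eta+\Theta).
\]
Taking expectations and using Lemma \ref{lem:shear}, we get $c\eta^2t/w\le C(\eta+w)\le2C\eta$. This is false for large $C_2$, so \eqref{eq:median} is proved.

For an integer $1\le j\le t/(2\eps^2)$, the interval $[0,t]$ contains $j$ intervals of length $t/(2j)$ carrying independent potentials. By \eqref{eq:median}, $\PP(d(Z_{0,t})>2Cjw/t)\le2^{-j}$. Beyond the largest such $j$ we use \eqref{eq:crude}. This contributes at most $C(\eps^{-2}+w)e^{-ct/\eps^2}\lesssim w/t$ to the $L^2$ norm.
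\end{proof}

We also need to know that the solution stays near its maximum on an interval that is not too short. Put $N=L^{0.3}$.

\begin{lemma}\label{lem:plateau}
Let $t\in[1/L,1]$ and let $\mu$ be a nonzero finite measure. Put $F=\log Z_{0,t}\mu$ and $F^*=\log\int_\T e^F$. There is a random interval $I\subset\T$ of length $1/N$ such that
\[
\Big\|N\int_I(F^*-F(x))_+\,dx\Big\|_2\lesssim wL^{0.475}.
\]
\end{lemma}

\begin{proof}
By erasing a layer and conditioning on the earlier potential, we reduce to proving the claim for $t=L^{-1.06}$, uniformly in $\mu$. Let $\mathcal X\subset\T$ be a grid of $\lceil L\rceil$ equally spaced points. We first show that
\begin{equation}\label{eq:grid}
\big\|(F^*-\max_{\mathcal X}F)_+\big\|_2\lesssim w .
\end{equation}
For this bound we may, in the same way, assume that $t=t_*$. Let $\bar F=\E F$. By Lemma \ref{lem:conc}(1), $F^*$ is within $Cw$ in $L^2$ of
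\[
\log\sca{1,\bar Z_t\mu}\le\max\log\bar Z_t\mu\le\max\bar F+Cw .
\]
By Lemma \ref{lem:shear}, $\bar F''\ge-CwL^2$. So $\max\bar F\le\bar F(x_1)+Cw$ for some $x_1\in\mathcal X$. Since $\|F(x_1)-\bar F(x_1)\|_2\lesssim w$, this proves \eqref{eq:grid}.

Return to $t=L^{-1.06}$, and again write $\bar F=\E F$. Lemma \ref{lem:conc}(2) gives $\|F(x)-\bar F(x)\|_p\lesssim wL^{0.47}$ for all $p$. A union bound over $\mathcal X$, together with \eqref{eq:grid}, yields $\|(F^*-\max\bar F)_+\|_2\lesssim wL^{0.475}$. Let $I$ be centred at a maximum point of $\bar F$. By Lemma \ref{lem:shear}, on $I$ we have $\max\bar F-\bar F\lesssim w/(N^2t)=wL^{0.46}$. Adding the three bounds proves the lemma.
\end{proof}

We can now compare the spatial profile with $b$. Put $n=\lfloor L^{0.32}\rfloor$. The argument relies on $n$ being much larger than $N$.

\begin{proposition}\label{prop:flat}
One has $\sup_{t\ge1/n}\sup_x\|\log Z_{0,t}1(x)-G_{0,t}\|_2=o(b)$.
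\end{proposition}

\begin{proof}
\emph{Step 1: a single block has small variance.} For $1\le j\le n$, let $Z_j=Z_{(j-1)/n+\eps^2,\,j/n}P_{\eps^2}$. These kernels are i.i.d., and $\|d(Z_j)\|_2\lesssim wn$ by Proposition \ref{prop:mix}. The variable $\tilde G=\log\sca{1,Z_n\cdots Z_11}$ satisfies $\|\tilde G-G_{0,1}\|_2\lesssim wn$.

Let $\mathcal O$ be the $\sigma$-algebra generated by the $Z_j$ with odd $j$. For even $j<n$, let $\mu_j$ and $\mu_j'$ be the probability measures proportional to $Z_{j-1}1$ and $Z_{j+1}^\top1$. By \eqref{eq:proj}, $\tilde G$ is the sum of $\log\sca{\mu_j',Z_j\mu_j}$, of a function of $(Z_i)_{i\neq j}$, and of an error of size at most $d(Z_{j-1})+d(Z_{j+1})$. Given $\mathcal O$, the centred variables $\E[\tilde G\,|\,\mathcal O,Z_j]$ are orthogonal projections of $\tilde G$ onto mutually orthogonal subspaces. Hence
\[
\sum_{j\text{ even}}\E\Var\big(\E[\tilde G\,|\,\mathcal O,Z_j]\,\big|\,\mathcal O\big)\le\Var\tilde G .
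\]
It follows that $\E\Var(\log\sca{\mu_2',Z_2\mu_2}\,|\,\mathcal O)\lesssim\beta^2$, where
\[
\beta=bn^{-1/2}+wn .
\]

The measure $\mu_2'$ is independent of $\mu_2$, and its law is translation invariant. So there are deterministic probability measures $\mu,\mu'$ such that
\[
K_z=\log\int Z_1\mu(x+z)\,\mu'(dx)\qquad\text{satisfies}\qquad\int_\T\Var K_z\,dz\lesssim\beta^2 .
\]
By \eqref{eq:proj} and the spatial stationarity of $Z_11$, we have $|\E K_z-\E K_0|\le2\E\, d(Z_1)$. After multiplying $\mu$ by a constant, we may therefore assume that
\begin{equation}\label{eq:Kz}
\int_\T\E K_z^2\,dz\lesssim\beta^2 .
\end{equation}

\emph{Step 2: the upper tail and the total mass.} Let $F=\log Z_1\mu$ and $F^*=\log\int e^F$. The function $y\mapsto\log^2(e+y)$ is concave on $[0,\infty)$. Jensen's inequality thus gives $\int F(x+z)_+^2\,\mu'(dx)\le(|K_z|+2)^2$. Integrating over $z$, we get
\begin{equation}\label{eq:Fplus}
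\int_\T\E F(x)_+^2\,dx\lesssim\beta^2 .
\end{equation}
Let $I$ be the interval provided by Lemma \ref{lem:plateau}. Since $e^{F^*}=\int e^{K_z}dz$,
\[
\int_\T K_z\,dz\le F^*\le N\int_I(F^*-F)_++\Big(N\int_\T F_+^2\Big)^{1/2}.
\]
Put $R=wL^{0.475}+\sqrt N\beta$. Then \eqref{eq:Kz} and \eqref{eq:Fplus} give $\|F^*\|_2\lesssim R$. Using Lemma \ref{lem:plateau} once more, we get $\|N\int_IF_-\|_2\lesssim R$.

\emph{Step 3: the lower tail.} Let $C_3$ be large. With probability at least $1/2$, we have $F>-C_3R$ on at least half of $I$. Together with \eqref{eq:Fplus}, this gives
\[
\int_\T\PP(F(x)>-C_3R)\,dx\ge\frac1{4N},\qquad\int_\T\PP(F(x)>C_3R)\,dx\le\frac1{16N}.
\]
So for some $x$, the variable $F(x)$ satisfies the hypothesis of Lemma \ref{lem:Ehr} with parameters $C_3R$ and $8N$. For this $x$ we obtain $\|(F(x)-F^*)_-\|_2\lesssim R\log L$.

Now let $t\ge1/n$ and $Y=\log Z_{0,t}1(x)-G_{0,t}$. Applying \eqref{eq:proj} to the kernel $Z_{t-1/n+\eps^2,\,t}$, we get $\|Y_-\|_2\lesssim R\log L+wn$. By stationarity, the law of $Y$ does not depend on $x$ and $\E e^Y=1$, so $\|Y_+\|_2\le2$. Finally,
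\[
R\log L+wn\lesssim\big(wL^{0.475}+bL^{-0.01}\big)\log L,
\]
which is $o(b)$ by Lemma \ref{lem:lower}.
\end{proof}

We can now finish the proof. Let $\mathsf e=o(b)$ be the sum of $w$ and the supremum in Proposition \ref{prop:flat}. For $t\ge1/n$ and every deterministic nonzero finite measure $\mu$,
\begin{equation}\label{eq:forget}
\big\|\log\sca{1,Z_{0,t}\mu}-\log\mu(\T)-G_{0,t}\big\|_2\lesssim\mathsf e .
\end{equation}
Indeed, the negative part is bounded by Jensen's inequality and Proposition \ref{prop:flat} for the transposed kernel. The positive part is bounded because the exponential of this variable has mean $1$.

Erasing layers and using \eqref{eq:forget}, we find for $s\ge0$ and $t\ge1/n$ that
\[
\big\|G_{0,s+t}-G_{0,s}-G_{s+\eps^2,\,s+\eps^2+t}\big\|_2\lesssim\mathsf e ,
\]
where the last two variables are independent. This has two consequences. First, the locally bounded function $\E G_{0,t}$ is additive up to $C\mathsf e$. So $\Lambda=\lim_{t\to\infty}\E G_{0,t}/t$ exists, and
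\begin{equation}\label{eq:mean}
|\E G_{0,t}-\Lambda t|\lesssim\mathsf e\qquad\text{for }t\ge1/n .
\end{equation}
Second, $\mathsf V(t)=b^{-2}\Var G_{0,t}$ satisfies $\mathsf V(1)=1$ and $\sqrt{\mathsf V(s+t)}=\sqrt{\mathsf V(s)+\mathsf V(t)}+o(1)$, uniformly in $s\geq0$ and $t\ge1/n$. Thus $\mathsf V(t)\to t$ for positive rational $t$. By approximate monotonicity, the convergence is locally uniform on $(0,\infty)$.

Let $(\cF_t)$ be the filtration of $\xi$, put $T'=T+1$, and define the continuous martingale
\[
\cM_t=b^{-1}\big(\E[G_{0,T'}\,|\,\cF_t]-\E G_{0,T'}\big).
\]
Fix $t\in[0,T]$ and put $t'=t+\eps^2/4$. Let $\mu_t$ be defined like $Z_{0,t'}1$, but with the potential $\E[V|\cF_t]$. The field $V-\E[V|\cF_t]$ vanishes before time $t-\eps^2/4$ and is independent of $\cF_t$. By Jensen's inequality it also satisfies \eqref{eq:Theta}. The kernel $Z_{t',T'}$ is independent of $\cF_t$ as well. Hence \eqref{eq:forget} gives
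\[
G_{0,T'}=\log\mu_t(\T)+G_{t',T'}+\mathsf R_t,\qquad\E[\mathsf R_t^2\,|\,\cF_t]\le C\mathsf e^2\quad\text{almost surely}.
\]
Since $\|\log\mu_t(\T)-G_{0,t}\|_2\lesssim w$, we conclude that
\begin{equation}\label{eq:mart}
\big\|\cM_t-b^{-1}(G_{0,t}-\E G_{0,t})\big\|_2\to0,\qquad b^{-2}\Var(G_{0,T'}\,|\,\cF_t)=T'-t+o(1).
\end{equation}
The last error is bounded by a deterministic $o(1)$, uniformly in $t\le T$.

Let $\mathsf D_t=\sca{\cM}_t-\sca{\cM}_0-t$. By \eqref{eq:mart}, $|\E[\mathsf D_t-\mathsf D_s|\cF_s]|$ is bounded by a deterministic $o(1)$, uniformly in $s\le t\le T$. Therefore
\[
\E\mathsf D_t^2=2\,\E\int_0^t\E[\mathsf D_t-\mathsf D_s\,|\,\cF_s]\,d\mathsf D_s\le o(1)\,\E\big[\sca{\cM}_t-\sca{\cM}_0+t\big]\to0 .
\]
Also $\cM_0\to0$ by \eqref{eq:mart}. The Dambis--Dubins--Schwarz theorem now shows that $\cM\to\mathcal B$ in law in $C([0,T])$. Together with Proposition \ref{prop:flat}, \eqref{eq:mean} and \eqref{eq:mart}, this proves (b).\qed

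\begin{remark}\label{rem:ini}
The proof of (a) also covers the initial condition of \cite{GT}, which in case (i) corresponds to $u(0)=\exp(\bar X(0)+\lambda\psi)$. Replace $X$ by $\bar X$ in the definition of $v$. Then \eqref{eq:v} is unchanged, and \eqref{eq:X0} holds for $\bar X$, with all moments. It follows that $v(0)\to\psi$ in $\cC^\alpha$ and that $\tn{u(0)-1}_p=o(\sigma^{1/2})$. Lemma \ref{lem:local} allows random $f$, so the last term of \eqref{eq:v} at $s=0$ is still $o(m)$. The rest of the argument is the same.
\end{remark}

\end{document}
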